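\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ctn}[theorem]{Caution}

\newcommand{\CC}{\mathbb{C}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
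\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ho}{Ho}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\im}{im}

\title{Twisted complexes over a graph and derived equivalences\\ between K3 surfaces and complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dg-category of perfect complexes on every K3 surface and every two-dimensional complex torus of algebraic dimension zero, twisted by any Brauer class. It is the dg-category of twisted complexes over the zigzag category of a graph, and the graph can be read off from the Mukai lattice. This classifies these derived categories up to exact equivalence. It turns out that a twisted K3 surface can be derived equivalent to a twisted torus. Hence the Hodge numbers, and even the Euler number, are not derived invariants of twisted compact K\"ahler manifolds. Without any twist, the derived category of each such torus embeds fully faithfully in that of a K3 surface.
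\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{INTRODUCTION}

There are two geometric dg-models for perfect complexes on a complex manifold. The \v{C}ech model consists of the twisted complexes of Toledo and Tong \cite{TT} and is studied by Wei in \cite{Wei}. The Dolbeault model is due to Block \cite{Bl}. Both are built from the manifold, and they leave open how much of the manifold the resulting dg-category remembers.

A projective manifold is remembered very well. Every fully faithful exact functor is then a Fourier--Mukai functor, by Orlov \cite{Or}, and this remains true in the presence of Brauer classes \cite{CS}. So a fully faithful functor between twisted projective K3 or abelian surfaces is an equivalence and induces an isomorphism on rational cohomology. In particular there is none between a K3 surface and an abelian surface. Outside the projective case, Verbitsky \cite{Ve} proved that any two general K3 surfaces have equivalent categories of coherent sheaves, and that the same holds for any two general tori. His equivalences compare two complex structures on one smooth manifold.

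In this paper we compute the dg-category itself, and find that it does not even remember the topology. Let $X$ be a K3 surface or a two-dimensional complex torus without non-constant meromorphic functions, and let $\alpha\in\Br(X)$. Write $D(X,\alpha)$ for the derived category of $\alpha$-twisted perfect complexes. Its Mukai lattice $N=N(X,\alpha)$ is even of signature $(1,\rho(X)+1)$. We put
$$
R=R(X,\alpha)=\begin{cases}\{\delta\in N:\ \delta^2=-2\}&\text{if $X$ is a K3 surface,}\\ \emptyset&\text{if $X$ is a torus.}\end{cases}
$$

Here is an informal description of the answer. The pair $(N,R)$ defines a semigroup of effective vectors, just as the N\'eron--Severi lattice of a projective surface does. An effective vector is \emph{$2$-connected} if the two parts of any effective decomposition of it have product at least $2$. We form a graph $\Gamma(N,R)$ with one vertex for each $2$-connected vector of square $-2$, and continuum many vertices for each of the other $2$-connected vectors. The edges are counted by the bilinear form. Its zigzag category $\cZ(\Gamma(N,R))$ is a graded category with zero differential and finite-dimensional morphism spaces. Let $\Tw$ denote one-sided twisted complexes in the sense of Bondal and Kapranov \cite{BK}, and $\Ho$ the homotopy category.

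\begin{theorem}[See Theorem \ref{thm:main} below]\label{thm:A}
The dg-category $\Tw\cZ(\Gamma(N,R))$ is a dg-enhancement of $D(X,\alpha)$.
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:class} below]\label{thm:B}
For two such pairs, $D(X,\alpha)$ and $D(X_1,\alpha_1)$ are equivalent if and only if there is an isometry $N(X,\alpha)\cong N(X_1,\alpha_1)$ which carries $R(X,\alpha)$ onto $R(X_1,\alpha_1)$.
\end{theorem}

The two surfaces in Theorem \ref{thm:B} need not be of the same kind. This leads to our main application.

\begin{theorem}[See Section \ref{sec:K3torus} below]\label{thm:C}
Let $S$ be a K3 surface and $T$ a two-dimensional complex torus, both of algebraic dimension zero.
\begin{enumerate}
\item If $\NS(S)=\NS(T)=0$, then for each $m\geq2$ there are Brauer classes $\alpha$ and $\beta$ of order $m$ with
$$
D(S,\alpha)\simeq D(T,\beta).
$$
Consequently, in every dimension at least two there are derived equivalent twisted compact K\"ahler manifolds with different Hodge numbers and different Euler numbers.
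\item If $\NS(S)\cong\NS(T)$, then there is a fully faithful exact functor $D(T)\to D(S)$. Such an $S$ exists for every $T$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:A} has three steps. We show that the dg-category spanned by a family of mutually orthogonal objects with only scalar endomorphisms is formal. We construct a bounded t-structure on $D(X,\alpha)$ whose heart has finite length. Finally, and this is most of the work, we list the simple objects of that heart.

\begin{remark}
Several ingredients are due to others.
\begin{itemize}
\item For general K3 surfaces our heart and its simple objects appear in \cite{Hu} and \cite{HMS}.
\item For finitely many objects, formality in Calabi--Yau dimension two is known in great generality \cite{VdB,BZ,BMM,Da}. We need uncountably many, so we include a direct proof along the same lines.
\item The passage to a projective surface along a twistor line is the method of Huybrechts and Schr\"oer \cite{HSc}. Earlier existence theorems for bundles on non-algebraic K3 surfaces and tori are in \cite{KY} and \cite{PT}.
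\item The $2$-connectedness condition occurs in Saint-Donat's study of curves on K3 surfaces \cite{SD}, and in Crawley-Boevey's description of simple modules over preprojective algebras \cite{CB}. Isotropic vectors enter Section \ref{sec:nec} much as they enter the classification of walls in \cite{BM}.
\end{itemize}
We have not found Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} in the literature.
\end{remark}

The plan is the following. Section \ref{sec:review} fixes notation and defines the graph. Section \ref{sec:main} proves Theorem \ref{thm:A}, and Section \ref{sec:appl} deduces Theorems \ref{thm:B} and \ref{thm:C}. Section \ref{sec:further} states what is left open. Appendix \ref{app} contains three lemmas on holomorphic families.

\section{A REVIEW OF SHEAVES AND MUKAI LATTICES}\label{sec:review}

\subsection{Brauer classes and the Mukai lattice}

All categories and functors are $\CC$-linear. From now on $X$ is a K3 surface or a two-dimensional complex torus of algebraic dimension zero. The last condition is equivalent to $\NS(X)$ being negative definite. Such a torus contains no curves. Such a K3 surface contains finitely many irreducible curves; they are smooth and rational, and their classes are linearly independent. See \cite{BHPV} for these facts. We fix a nowhere vanishing holomorphic $2$-form $\sigma$.

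Let $\Br(X)$ be the torsion subgroup of $H^2(X,\cO_X^*)$. We represent $\alpha\in\Br(X)$ by a \v{C}ech cocycle of constant roots of unity. An \emph{$\alpha$-sheaf} is a sheaf of $\cO_X$-modules twisted by this cocycle, and an \emph{$\alpha$-bundle} is a locally free one of finite rank. The category $D(X,\alpha)$ is the derived category of complexes of $\alpha$-sheaves with bounded coherent cohomology.

\begin{ctn}
The word ``twisted'' has two standard meanings. A twisted surface is a pair $(X,\alpha)$, while a twisted complex is a solution of a Maurer--Cartan equation.
\end{ctn}

There is a non-zero $\alpha$-bundle $V$ by \cite{HSc} and \cite{EN}. If $F$ is a coherent $\alpha$-sheaf, then $F\otimes V^\vee$ is a quotient of a vector bundle by Schuster's theorem \cite{Sc}. Hence $F$ is a quotient of an $\alpha$-bundle, and it has a finite resolution by $\alpha$-bundles.

Since the cocycle is constant, smooth $\alpha$-bundles have connections and Chern--Weil forms. Since $H^3(X,\ZZ)$ is torsion free, there is a smooth $\alpha^{-1}$-line bundle $\Lambda$. The class $b=c_1(\Lambda)$ is rational, and we are free to change it by any integral class. Every $b\in H^2(X,\QQ)$ comes from some $\alpha$, and the class $\alpha$ is trivial exactly when $b\in H^2(X,\ZZ)+\NS(X)_\QQ$.

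\begin{definition}[Compare \cite{HSt}]
The \emph{Mukai lattice} of $(X,\alpha)$ is
$$
N=N(X,\alpha)=\{v\in\QQ\oplus\NS(X)_\QQ\oplus\QQ:\ e^bv\in H^{\rm ev}(X,\ZZ)\},
$$
with the form $\pair{(r,c,s)}{(r',c',s')}=cc'-rs'-r's$. We call $r$ the \emph{rank} of $(r,c,s)$ and we write $p=(0,0,1)$.
\end{definition}

Multiplication by $e^b$ is an isometry, so $N$ is even of signature $(1,\rho(X)+1)$. An object $E$ has a \emph{class} $v(E)={\rm ch}(E)\sqrt{{\rm td}_X}\in N$, and $v(\cO_x)=p$. Serre duality and Riemann--Roch read
$$
\Ext^i(E,F)\cong\Ext^{2-i}(F,E)^*,\qquad \chi(E,F)=-\pair{v(E)}{v(F)}.
$$
We call $E$ a \emph{brick} if $\End(E)=\CC$ and $\Ext^{<0}(E,E)=0$. In that case $\dim\Ext^1(E,E)=v(E)^2+2$.

\begin{lemma}\label{lem:rigid}
If $X$ is a torus, then $\Ext^1(E,E)\neq0$ for every non-zero $E\in D(X,\alpha)$. Hence, for either kind of surface, a brick has $v(E)^2\geq0$ or $v(E)\in R$.
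\end{lemma}
\begin{proof}
For a sheaf of positive rank, the trace maps $\Ext^1(E,E)$ onto $H^1(\cO_X)\neq0$. A sheaf of rank zero has finite length, so $\chi(E,E)=0$ and again $\Ext^1(E,E)\neq0$. For a complex we use the spectral sequence
$$
E_2^{a,q}=\bigoplus_i\Ext^a(H^iE,H^{i+q}E)\Rightarrow\Ext^{a+q}(E,E).
$$
It lives in the columns $0\leq a\leq2$, so $E_2^{1,0}$ survives.
\end{proof}

\subsection{The Dolbeault model}

Consider the dg-category whose objects are the $\alpha$-bundles and whose morphism complexes are the Dolbeault complexes $A^{0,\bullet}(X,E^\vee\otimes F)$. Let $\cC$ be the dg-category of one-sided twisted complexes over it. An object of $\cC$ is a graded $\alpha$-bundle $E$ with a square-zero operator $\bar\partial+a$, where $a$ is an endomorphism-valued form of total degree one. These are cohesive modules in the sense of \cite{Bl}.

We send such an object to the complex of sheaves of $E$-valued $(0,\bullet)$-forms, with differential $\bar\partial+a$. This gives an exact functor $\Ho\cC\to D(X,\alpha)$. By Dolbeault's theorem it is bijective on morphisms between shifts of bundles, hence fully faithful. It is essentially surjective because the $\alpha$-bundles generate $D(X,\alpha)$ as a triangulated category. So $\cC$ is a dg-enhancement of $D(X,\alpha)$.

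\subsection{The graph of a lattice}\label{sec:graph}

Let $\Gamma=(v_i)_{i\in I}$ be a family of vectors in an even lattice, with $v_i^2\geq-2$ and with $\pair{v_i}{v_j}\geq0$ for $i\neq j$. We view $\Gamma$ as a graph with vertex set $I$, with $\pair{v_i}{v_j}$ edges between $i$ and $j$, and with $v_i^2/2+1$ loops at $i$.

\begin{definition}[Zigzag category]
The graded category $\cZ=\cZ(\Gamma)$ has object set $I$. Its morphism spaces are
$$
\cZ^0(i,i)=\CC\,{\rm id}_i,\qquad \dim\cZ^1(i,j)=\pair{v_i}{v_j}+2\delta_{ij},\qquad \cZ^2(i,i)=\CC\,t_i,
$$
and all others are zero. For $x\in\cZ^1(i,j)$ and $y\in\cZ^1(j,i)$ we set $yx=(y,x)\,t_i$, where $(\ ,\ )$ is a system of perfect pairings with $(y,x)=-(x,y)$.
\end{definition}

Choosing dual bases for $i\neq j$ and symplectic bases for $i=j$, we see that $\cZ(\Gamma)$ depends only on the graph, up to isomorphism.

Now choose $h\in N_\QQ$ with $h^2>0$, not orthogonal to any element of $R$. Put $\ell=\pair{h}{-}$ and
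$$
C=\{x\in N_\RR:\ x^2\geq0,\ \ell(x)>0\}.
$$
The function $\ell$ takes a discrete set of values on $N$. For $x,y\in C$ we have $\pair xy\geq\sqrt{x^2y^2}$, and $\pair xy=0$ only if $x$ and $y$ are proportional and isotropic. The reflections $x\mapsto x+\pair x\delta\delta$ with $\delta\in R$ preserve $C$.

\begin{definition}
Let $M\subset N$ be the semigroup generated by $C\cap N$ and the $\delta\in R$ with $\ell(\delta)>0$. We say that $v\in M$ is
\begin{enumerate}
\item \emph{nef} if $\pair vw\geq0$ for all $w\in M$;
\item \emph{$2$-connected} if $\pair{v'}{v''}\geq2$ whenever $v=v'+v''$ with $v',v''\in M$;
\item \emph{special} if either $v^2=0$ and $v$ is not primitive, or $v^2>0$ and $\pair vw=1$ for some isotropic $w\in N$.
\end{enumerate}
Let $\Sigma$ be the set of $2$-connected vectors. The family $\Gamma(N,R)$ contains each $v\in\Sigma$ with $v^2<0$ once, and each other $v\in\Sigma$ continuum many times.
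\end{definition}

It will follow from Theorem \ref{thm:main} that $\Gamma(N,R)$ is a graph in the above sense. The semigroup $M$ depends only on the chamber of $h$ for the hyperplanes $\delta^\perp$, $\delta\in R$. The group generated by $-1$ and the reflections acts transitively on these chambers. Hence $\Gamma(N,R)$ does not depend on $h$, up to isometry.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $v\in\Sigma$ and $v=v_1+\dots+v_k$ with $k\geq2$ and $v_i\in M$, then $v^2\geq\sum(v_i^2+2)$.
\item The set $\Sigma$ generates $M$. An element of $\Sigma$ of negative square lies in $R$ and is not a sum of two elements of $M$.
\item A nef vector which is not $2$-connected is special.
\item Let $v$ be special. Then there is a primitive isotropic $w\in M$ with $v-w\in M$, such that either $\pair vw=0$, or $\pair vw=1$ and $v^2>0$. In particular $v\notin\Sigma$. If $v$ is nef, then $w$ can be chosen nef.
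\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $v^2=\sum(v_i^2+\pair{v_i}{v-v_i})$.

2. The indecomposable elements of $M$ lie in $\Sigma$ and generate $M$. A decomposable element of $\Sigma$ is a sum of at least two generators of $M$, so it has non-negative square by part 1.

3. Let $v=v'+v''$ with $\pair{v'}{v''}\leq1$. Then $v'^2=\pair v{v'}-\pair{v'}{v''}\geq-1$. As $N$ is even, $v'\in C$, and likewise $v''\in C$. If $\pair{v'}{v''}=0$, then $v$ is isotropic and not primitive. If $\pair{v'}{v''}=1$, then $v^2>0$ and one of the two summands, say $v'$, is isotropic. In this case $\pair v{v'}=1$.

4. If $v^2=0$, take the primitive vector on the ray of $v$. Otherwise take an isotropic $w$ with $\pair vw=1$. It is primitive and lies in $C$. Moreover $v-w\in C$, because $(v-w)^2=v^2-2\geq0$ and $\pair{v-w}w=1$. Suppose that $v$ is nef, and choose such a $w$ with $\ell(w)$ minimal. If $w$ is not nef, then $\pair w\delta<0$ for some $\delta\in R\cap M$. The reflection $w_1=w+\pair w\delta\delta\in C$ is isotropic, with $0<\pair v{w_1}\leq1$ and $\ell(w_1)<\ell(w)$. This contradicts the choice of $w$.
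\end{proof}

\section{TWISTED COMPLEXES AND THE DG-ENHANCEMENT OF $D(X,\alpha)$}\label{sec:main}

\subsection{Formality}

\begin{proposition}[Formality]\label{prop:formal}
Let $(E_i)_{i\in I}$ be a family of bricks in $D(X,\alpha)$ with $\Ext^{\leq0}(E_i,E_j)=0$ for $i\neq j$. Put $\Gamma=(v(E_i))_{i\in I}$. Then the full dg-subcategory of $\cC$ on the $E_i$ is $A_\infty$-quasi-isomorphic to $\cZ(\Gamma)$. The triangulated subcategory generated by the $E_i$ is equivalent to $\Ho\Tw\cZ(\Gamma)$.
\end{proposition}
\begin{proof}
Write $\cC(i,j)$ for the morphism complexes and $d$ for their differential. For $x\in\cC^2(i,i)$ put $\tr x=\int_X\sigma\wedge{\rm str}(x)$. This trace kills coboundaries and graded commutators, and it induces Serre duality. By Serre duality and Riemann--Roch, the cohomology category of the $E_i$ is $\cZ(\Gamma)$.

Choose Hermitian metrics on the graded bundles, and a Hermitian metric on $X$ for which $\sigma$ has constant length. The pointwise pairing $\sigma\wedge{\rm str}(yx)$ identifies the bundle underlying $\cC^{2-k}(j,i)$ with the dual of the bundle underlying $\cC^k(i,j)$, isometrically up to a constant. After rescaling the $L^2$-product we get conjugate-linear isometries
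$$
\star:\cC^k(i,j)\to\cC^{2-k}(j,i),\qquad (x,y)_{L^2}=\tr(\star y\cdot x),\qquad \star\star=(-1)^k.
$$
Integration by parts gives $\star\,d^*=\pm d\,\star$. If $d^*y=0$, then $\star y$ is closed, hence orthogonal to $\im d^*$. Therefore
\begin{equation}\label{eq:orth}
\tr(yx)=\pm(x,\star y)_{L^2}=0\qquad\text{for }x\in\im d^*,\ y\in\ker d^*.
\end{equation}

Choose decompositions $\cC^k(i,j)=\im d\oplus H^k\oplus K^k$ with $\ker d=\im d\oplus H^k$, subject to three conditions.
\begin{itemize}
\item In degree one we take the Hodge decomposition, which exists because $d+d^*$ is elliptic. Thus $K^1=\im d^*$ and $H^1\oplus K^1=\ker d^*$.
\item For $i=j$ we take $H^0=\CC\,{\rm id}$.
\item For $i=j$ we take $K^2\subset\ker\tr$. This is possible since the trace is non-zero on $H^2$.
\end{itemize}
Let $\pi$ be the projection onto $H$. Let $Q$ be the inverse of $d:K\to\im d$, extended by zero on $H\oplus K$. Homotopy transfer \cite{Me} gives a minimal $A_\infty$-model on $H$ by the formulas
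$$
\lambda_1={\rm id}_H,\qquad \mu_k=\sum_{0<a<k}\pm\lambda_a\cdot\lambda_{k-a},\qquad \lambda_k=Q\mu_k,\qquad m_k=\pi\mu_k\qquad(k\geq2).
$$
Since $Q$ kills $H\oplus K$ and $\pi$ kills $K$, induction shows that $\lambda_k$ for $k\geq2$, and $m_k$ for $k\geq3$, vanish as soon as one argument is an identity.

Let $k\geq3$ and let all arguments have positive degree. As $m_k$ has degree $2-k$, it can be non-zero only when all arguments have degree one and the value lies in some $H^2(i,i)$. Then $\tr m_k=\tr\mu_k$. Each term of $\mu_k$ is a product of two elements of $H^1\oplus K^1$, at least one of which lies in $K^1$. So $\tr m_k=0$ by \eqref{eq:orth}, and hence $m_k=0$.

This proves the first statement. The second follows because an $A_\infty$-quasi-isomorphism induces an equivalence on homotopy categories of twisted complexes \cite[Chapter I.3]{Se}.
\end{proof}

\subsection{A heart of finite length}

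We first choose $h$. Let $C_1,\dots,C_n$ be the irreducible curves of $X$, and let $X^\circ$ be their complement. For a compact curve $Z$, possibly non-reduced, the exponential sequence shows that $H^2(Z,\cO_Z^*)=0$ and that line bundles on $Z$ have arbitrary degrees on its components. In particular we can choose $\alpha$-line bundles $L_i$ on $C_i$. Put
$$
\delta_i=-v(L_i(-1))=p-v(L_i)\in R.
$$
There are finitely many effective divisors $Z=\sum n_iC_i$ with $Z^2=-2$. For each of them put $\delta_Z=\sum n_i\delta_i$. Choose a rational $\epsilon>0$ with $\epsilon\sum n_i<1$ for all these $Z$. Let
$$
h=(-1,-B,t),\qquad\text{so that}\qquad \ell(r,c,s)=s-Bc-tr .
$$
Here $B\in\NS(X)_\QQ$ is chosen so that $\ell(\delta_i)=\epsilon$ for all $i$, and $t\in\QQ$ so that $h^2=B^2+2t>2$. Note that $\ell(p)=1$.

If $v=(r,c,s)\in N$ has $r>0$ and $v^2\geq-2$, then
\begin{equation}\label{eq:neg}
\ell(v)\leq\frac{(c-rB)^2}{2r}+\frac1r-\frac{rh^2}2<0.
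\end{equation}
By Riemann--Roch on a K3 surface, an element of $R$ of rank zero has the form $\pm\delta_Z+kp$ with $k\in\ZZ$. As $0<\ell(\delta_Z)<1$, the form $\ell$ vanishes on no element of $R$. So $h$ can be used in Section \ref{sec:graph}. By \eqref{eq:neg} all elements of $M$ have rank at most zero, which means that $p$ is nef.

Let $\cT$ be the class of coherent torsion $\alpha$-sheaves all of whose non-zero quotients have $\ell>0$. It is closed under quotients and extensions, and the category of coherent $\alpha$-sheaves is noetherian. Hence $\cT$ and its right orthogonal $\cF$ form a torsion pair. By \cite{HRS},
$$
\cA=\{E:\ H^{-1}E\in\cF,\ H^0E\in\cT,\ H^iE=0\text{ otherwise}\}
$$
is the heart of a bounded t-structure on $D(X,\alpha)$. Sheaves of finite length lie in $\cT$, and torsion-free sheaves lie in $\cF$.

\begin{proposition}\label{prop:length}
The category $\cA$ has finite length, and the class of each non-zero object lies in $M$.
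\end{proposition}
\begin{proof}
We claim that $\ell(F)<0$ for every non-zero $F\in\cF$. It is enough to treat torsion-free sheaves and torsion sheaves.

A torsion-free sheaf has a filtration whose factors are torsion free and have no torsion-free quotient of smaller positive rank. Every non-zero endomorphism of such a factor is injective. Its endomorphism algebra is therefore a finite-dimensional domain, hence equal to $\CC$. So the factor is a brick, and \eqref{eq:neg} applies.

A torsion sheaf $F\in\cF$ is pure of dimension one. Suppose that it has a non-zero subsheaf $G$ with $\ell(G)\geq0$. Choose $G$ of minimal multiplicity, where multiplicity means the sum of the generic lengths along the $C_i$. Let $0\neq K\subsetneq G$. Either $K$ has smaller multiplicity, and then $\ell(K)<0$, or $G/K$ has finite length. In both cases $\ell(G/K)>0$. Since $G\notin\cT$, it follows that $\ell(G)=0$. A non-zero endomorphism of $G$ with non-zero kernel would have an image of smaller multiplicity with $\ell>0$, so $G$ is a brick. As $c_1(G)\neq0$, we have $v(G)^2<0$, hence $v(G)\in R$. But $\ell$ does not vanish on $R$. This proves the claim.

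Thus $\ell$ is positive on the non-zero objects of $\cA$. It takes discrete values, so $\cA$ has finite length. Simple objects are bricks, and their classes lie in $M$ by Lemma \ref{lem:rigid}.
\end{proof}

From now on \emph{simple} means simple in $\cA$. A simple object lies in $\cT$ or in $\cF[1]$. For non-isomorphic simple objects $S$ and $S'$ we have
\begin{equation}\label{eq:nonneg}
\pair{v(S)}{v(S')}=\dim\Ext^1(S,S')\geq0.
\end{equation}
In particular an element of $R$ is the class of at most one simple object.

\begin{lemma}[Rank zero]\label{lem:rankzero}
The simple objects of rank zero are the sheaves $\cO_x$ with $x\in X^\circ$, together with at most countably many others. Every $v\in\Sigma$ of rank zero is the class of a simple object.
\end{lemma}
\begin{proof}
A simple object of rank zero either has its class in $R$, or has $c_1=0$. In the second case it has finite length as a sheaf, so it is some $\cO_x$. Let $x\in X^\circ$. A simple subobject of $\cO_x$ has rank zero, and its support is connected and contains $x$. So it is supported at $x$ and equals $\cO_x$. Hence $\cO_x$ is simple.

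All non-zero subsheaves of $L_i(-1)$ have $\ell<0$. So $L_i(-1)[1]$ is an object of $\cA$ of class $\delta_i$.

Next let $Z$ be effective with $Z^2=-2$. Choose an $\alpha$-line bundle $G$ on $Z$ which restricts to $L_i$ on each component. Since $h^0(\cO_X(Z))=1$, we have $H^1(\cO_Z)=0$. Hence $\chi(\cO_{Z'})\geq1$ for every non-empty closed subspace $Z'\subset Z$. If $Z'$ has multiplicities $n_i'$, then filtering $\cO_{Z'}$ by line bundles on the $C_i$ and by points gives
$$
v(G|_{Z'})=\chi(\cO_{Z'})\,p-\sum n_i'\delta_i .
$$
So $\ell(G|_{Z'})>0$. Thus $G\in\cT$, and its class is $p-\delta_Z$. In particular $L_i\in\cT$, and the triangle $L_i\to\cO_x\to L_i(-1)[1]$ shows that $\cO_x$ is not simple for $x\in C_i$.

Finally let $v\in\Sigma$ have rank zero. If $v^2=0$, then $v=p$. Otherwise $v=\pm\delta_Z+kp$ is indecomposable in $M$, so it equals some $\delta_i$ or some $p-\delta_Z$. We have found an object of $\cA$ of this class, and it is simple by Proposition \ref{prop:length}.
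\end{proof}

\subsection{The passage to a projective surface}

\begin{proposition}\label{prop:twistor}
Let $v=-(r,c,s)\in M$ with $r>0$. We can choose $b$, and a second complex structure $X'$ on the smooth manifold $X$, with the following properties.
\begin{enumerate}
\item $X'$ is a projective K3 surface or an abelian surface. The class $H=b+c/r$ is ample and spans $\NS(X')_\QQ$.
\item For an object $G$ on $X'$ put $u(G)=e^{-b}v(G)$. Let $\cP'$ be the class of non-zero $\mu$-semistable torsion-free sheaves $F$ on $X'$ with $c_1(F)=\rk(F)H$. Then $u(F[1])\in N\cap(\QQ v+\QQ p)$ for $F\in\cP'$. If $F$ is a brick, then $u(F[1])$ lies in $C$ or in $R\cap M$.
\item Each $\mu$-stable vector bundle $F\in\cP'$ determines an $\alpha$-bundle $F^\sharp$ on $X$, with
$$
v(F^\sharp)=u(F),\qquad \Hom(F_1^\sharp,F_2^\sharp)=\Hom(F_1,F_2).
$$
The holomorphic structure of $F^\sharp$ varies continuously when $F$ varies in a family.
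\end{enumerate}
\end{proposition}
\begin{proof}
1. Change $b$ by an integral class so that $H^2>0$. Then $H\notin\NS(X)_\QQ$, so $H\cdot\sigma\neq0$. For each rational class $x\notin\QQ H$ there is therefore at most one $\lambda\in\RR$ such that $x-\lambda H$ has type $(1,1)$. Choose a K\"ahler class $\omega$ on $X$ which is orthogonal to none of these countably many non-zero classes $x-\lambda H$.

Give $X$ the hyperk\"ahler metric in the class $\omega$. The classes of self-dual harmonic forms make up the space $W$ spanned by $\omega$, ${\rm Re}\,\sigma$ and ${\rm Im}\,\sigma$. Let $X'$ be the member of the twistor family whose K\"ahler class is a positive multiple of the projection of $H$ to $W$. A rational class $x$ has type $(1,1)$ on $X'$ if and only if $x-\lambda H\perp W$ for some real $\lambda$. By the choice of $\omega$ this means $x\in\QQ H$. The class $H$ has positive square and positive degree, so it is ample.

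2. The vector $u(F)$ is rational, and its first two components are $\rk F$ and $\rk(F)\,c/r$. So it lies in $\QQ v+\QQ p$, and it lies in $N$ because $e^bu(F)=v(F)$ is integral. If $F$ is a brick, then $u(F)^2\geq-2$. In the abelian case $u(F)^2\geq0$, by the trace argument of Lemma \ref{lem:rigid}. Now apply \eqref{eq:neg}.

3. Give $F$ its Hermite--Einstein connection \cite{Do}, which depends continuously on $F$ \cite{LT}. The trace-free part of its curvature is anti-self-dual, and the trace is harmonic. Give $\Lambda$ a unitary connection with harmonic curvature, and put $F^\sharp=F\otimes\Lambda^{-1}$. The curvature of $F^\sharp$ is the sum of an anti-self-dual form and a scalar multiple of the harmonic representative of $c/r$. It has type $(1,1)$ on $X$, so $F^\sharp$ is a holomorphic $\alpha$-bundle on $X$.

The bundle $F_1^\vee\otimes F_2=(F_1^\sharp)^\vee\otimes F_2^\sharp$ carries an anti-self-dual unitary connection. By the Bochner formula, its holomorphic sections on $X$ are the parallel sections, and the same is true on $X'$.
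\end{proof}

On $X'$ we use the following theorem of Mukai \cite{Mu1,Mu2,Mu3}, Yoshioka \cite[Theorems 0.1 and 8.1]{Yo}, and Kaledin, Lehn and Sorger \cite[Sections 1 and 4]{KLS}. These sources require a general polarization, which is automatic in Picard number one.

\begin{theorem}\label{thm:known}
Let $X'$ be a projective K3 surface or an abelian surface of Picard number one. Let $w$ be an integral algebraic Mukai vector of positive rank. Suppose that $w^2>0$, or that $w$ is primitive and isotropic, or that $w^2=-2$ and $X'$ is a K3 surface. Then the Gieseker stable sheaves with Mukai vector $w$ form a non-empty smooth open subset, of dimension $w^2+2$, of the projective moduli space of semistable sheaves.
\end{theorem}

This open subset carries local universal families, and their Kodaira--Spencer maps are bijective.

\subsection{The existence of simple objects}

\begin{proposition}\label{prop:exist}
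Every $v\in\Sigma$ is the class of a simple object. If $v^2\geq0$, there are exactly continuum many simple objects of class $v$.
\end{proposition}
\begin{proof}
There are at most continuum many coherent $\alpha$-sheaves up to isomorphism. By Lemma \ref{lem:rankzero} we may assume that $v$ has non-zero rank. Take $X'$ as in Proposition \ref{prop:twistor}. In this proof the class of an object $G$ on $X'$ means $u(G)$. We use families in the sense of Appendix \ref{app}, together with the following observation.

\begin{quote}
$(*)$ Let $\cQ$ be a family of bricks of class $v$, on $X$ or on $X'$, with bijective Kodaira--Spencer maps. Then $\cQ$ is not an iterated extension of $k\geq2$ families whose members at some point of the base are all bricks with classes in $M$.
\end{quote}
Indeed, if these classes are $v_1,\dots,v_k$, then Lemma \ref{lem:dim} gives $v^2+2\leq\sum(v_i^2+2)$. This contradicts Lemma \ref{lem:lattice}.1.

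\emph{Step 1: there is a $\mu$-stable vector bundle $F$ on $X'$ with $u(F[1])=v$.} By Lemma \ref{lem:lattice}, Theorem \ref{thm:known} applies to $-e^bv$. Take a local universal family $(F_t)$ of Gieseker stable sheaves. Its members lie in $\cP'$. After shrinking the base, Lemma \ref{lem:generic}.1 gives a filtration whose factors are $\mu$-stable for almost all $t$. By $(*)$ there is only one factor. So $F_t$ is $\mu$-stable for almost all $t$.

Suppose that none of these $\mu$-stable sheaves is locally free. Then for almost all $t$ there is a point $x$ with $\Hom(\cO_x,F_t[1])\neq0$. Lemma \ref{lem:generic}.2 gives a family of non-split extensions
$$
0\to F_t\to F_t'\to\cO_{x(t)}\to0 .
$$
For almost all $t$ the sheaf $F'_t$ is torsion free and $\mu$-stable. So $(F_t[1])$ is an extension of $(F_t'[1])$ by $(\cO_{x(t)})$, which contradicts $(*)$.

\emph{Step 2: the Jordan--H\"older factors of non-zero rank.} The $\alpha$-bundle $F^\sharp$ is a brick. Let $\cE$ be its Kuranishi family (Lemma \ref{lem:kur}). By Lemma \ref{lem:generic}.1 and $(*)$, after shrinking the base, almost every $\cE_t$ has no torsion-free quotient of smaller positive rank.

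A quotient of $\cE_t[1]$ in $\cA$ has the form $G[1]$, where the map of sheaves $\cE_t\to G$ has torsion cokernel. So $G$ has rank zero or the rank of $\cE_t$. Hence almost every $\cE_t[1]$ has exactly one Jordan--H\"older factor of non-zero rank.

\emph{Step 3: the factors of rank zero.} Let $\cQ$ be a family such that almost every $\cQ_t$ lies in $\cA$ and has exactly one factor of non-zero rank. If such a $\cQ_t$ is not simple, then it has a simple subobject or a simple quotient of rank zero. By Lemma \ref{lem:rankzero}, the simple objects of rank zero are exactly the members of countably many families.

So if $\cQ_t$ fails to be simple on a set which is not null, Lemma \ref{lem:generic}.2 applies to one of these families. After shrinking the base we get a family $\cS$ of simple objects of rank zero, and a morphism $\cS\to\cQ$ or $\cQ\to\cS$ which is non-zero on each fibre. Its cone in the first case, or its cone shifted by $-1$ in the second, is a family with the same property as $\cQ$ and with smaller $\ell$.

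We start with $\cQ=\cE[1]$ and repeat. The process ends, and it presents $\cE[1]$ as an iterated extension of families almost all of whose members are simple. By $(*)$ there is only one of them. Thus $\cE_t[1]$ is simple for almost all $t$ in a non-empty open set. The $\cE_t$ are pairwise non-isomorphic, and the base has dimension $v^2+2$. This proves both assertions.
\end{proof}

\subsection{The classes of simple objects}\label{sec:nec}

To exclude other simple objects we need Mukai's equivalence \cite{Mu3} in our non-projective setting.

\begin{lemma}\label{lem:FM}
Let $w\in M$ be primitive, isotropic and nef. Then there are a compact complex surface $Y$ with trivial canonical bundle, a class $\gamma\in H^2(Y,\cO_Y^*)$, and an equivalence $\Phi:D(Y,\gamma)\to D(X,\alpha)$, such that each $\Phi(\cO_y)$ is an object of $\cA$ of class $w$.
\end{lemma}
\begin{proof}
If $w$ has rank zero, then $w=p$ and we take the identity. Otherwise apply Proposition \ref{prop:twistor} to $w$.

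The plane $\QQ w+\QQ p$ contains no element $\delta$ of $R$. Indeed $\delta^2<0$ forces $\pair\delta w$ and $\pair\delta p$ to have opposite signs, while $w$ and $p$ are nef and one of $\pm\delta$ lies in $M$. So each $\mu$-stable $G\in\cP'$ has $u(G[1])=aw+a'p$ with $a>0$ and $a'\geq0$.

Let $F\in\cP'$ satisfy $u(F[1])=w$. Filter it with $\mu$-stable factors $F_i\in\cP'$. Then
$$
w=\sum u(F_i^{\vee\vee}[1])+\sum{\rm length}(F_i^{\vee\vee}/F_i)\cdot p .
$$
It follows that the $F_i$ are locally free and that each $u(F_i[1])$ is a positive multiple of $w$. Since $w$ is primitive, there is one factor. Hence all semistable sheaves on $X'$ with Mukai vector $-e^bw$ are $\mu$-stable vector bundles. Let $Y$ be a connected component of their moduli space. It is a compact manifold of real dimension four.

We obtain $\alpha$-bundles $E_y=F_y^\sharp$ for $y\in Y$. They are bricks, and $\Hom(E_y,E_{y'})=0$ for $y\neq y'$. By Serre duality and $w^2=0$, all groups $\Ext^i(E_y,E_{y'})$ then vanish.

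A neighbourhood of $y$ in $Y$ maps continuously and injectively to the base of the Kuranishi family of $E_y$, which has complex dimension two. By invariance of domain this map is an open embedding. Kuranishi families are complete at each of their points and have pairwise non-isomorphic members, so these charts are holomorphically compatible. We give $Y$ the complex structure they define. Since the $E_y$ are bricks, the Kuranishi families glue to a $\gamma^{-1}\boxtimes\alpha$-twisted bundle $\cE$ on $Y\times X$, for some $\gamma$. Serre duality on $T_yY=\Ext^1(E_y,E_y)$ defines a nowhere vanishing holomorphic $2$-form on $Y$.

Let $\Phi$ be the integral functor with kernel $\cE[1]$. By Serre duality on $X$, $Y$ and $Y\times X$, the integral functor $\Psi$ with kernel $\cE^\vee[1]$ is both left and right adjoint to $\Phi$. By the vanishing above and Lemma \ref{lem:kur}, we have $\Psi\Phi(\cO_y)\cong\cO_y$. The unit $\cO_y\to\Psi\Phi(\cO_y)$ is non-zero, so it is an isomorphism. Thus $\Phi$ is fully faithful on the spanning class $\{\cO_y\}$.

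Both categories have Serre functor $[2]$. Moreover $D(X,\alpha)$ is indecomposable, because the brick $E_y$ maps non-trivially to every $\cO_x$. So $\Phi$ is an equivalence, by the criterion in \cite[Section 2]{BKR}.
\end{proof}

\begin{proposition}\label{prop:nec}
The class of every simple object is $2$-connected.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lattice}.2 and Proposition \ref{prop:exist}, each element of $M$ is a sum of classes of simple objects. Let $S$ be simple of class $v\notin\Sigma$. Then $v$ is a sum of classes of simple objects with smaller $\ell$, so $v^2\geq0$ by \eqref{eq:nonneg}. Using \eqref{eq:nonneg} again, we see that $v$ is nef. By Lemma \ref{lem:lattice}.3 it is special.

Choose a nef $w$ as in Lemma \ref{lem:lattice}.4, and $\Phi$ as in Lemma \ref{lem:FM}. Since $\ell(w)<\ell(v)$, the object $S$ is neither a subobject nor a quotient of $\Phi(\cO_y)$. So for all $y$ the group
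$$
\Ext^i(\cO_y,\Phi^{-1}S)=\Ext^i(\Phi\cO_y,S)
$$
vanishes for $i\neq1$, and has dimension $\pair vw$ for $i=1$. Therefore $\Phi^{-1}S$ is a shift of a $\gamma$-bundle of rank $\pair vw$.

As $S\neq0$, we must be in the case $\pair vw=1$ and $v^2>0$. Then $\chi(\cO_Y)=\chi(S,S)=-v^2<0$. This is impossible, because a compact complex surface with trivial canonical bundle has $\chi(\cO_Y)\in\{0,2\}$ \cite{BHPV}.
\end{proof}

We can now put the pieces together.

\begin{theorem}[dg-enhancement, see Theorem \ref{thm:A} in the Introduction]\label{thm:main}
The family of classes of the simple objects of $\cA$ is $\Gamma(N,R)$. There is an exact equivalence
$$
\Ho\Tw\cZ(\Gamma(N,R))\overset{\sim}{\longrightarrow}D(X,\alpha)
$$
which sends the vertices to the simple objects.
\end{theorem}
\begin{proof}
The first statement combines Propositions \ref{prop:exist} and \ref{prop:nec} with \eqref{eq:nonneg}. By Proposition \ref{prop:length} the simple objects generate $D(X,\alpha)$ as a triangulated category. Now apply Proposition \ref{prop:formal}.
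\end{proof}

\section{APPLICATIONS OF THE DG-ENHANCEMENT}\label{sec:appl}

\subsection{The classification}

\begin{theorem}[See Theorem \ref{thm:B} in the Introduction]\label{thm:class}
Let each of $X$ and $X_1$ be a K3 surface or a two-dimensional torus of algebraic dimension zero, and let $\alpha$ and $\alpha_1$ be Brauer classes on them.
\begin{enumerate}
\item If both are K3 surfaces or both are tori, then $D(X,\alpha)\simeq D(X_1,\alpha_1)$ if and only if the Mukai lattices are isometric.
\item If one is a K3 surface and the other a torus, then $D(X,\alpha)\simeq D(X_1,\alpha_1)$ if and only if the Mukai lattices are isometric and contain no vector of square $-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases the condition says that the two pairs $(N,R)$ are isomorphic. It is sufficient by Theorem \ref{thm:main}, since the graph does not depend on $h$.

Conversely, $C\cap N$ generates the group $N$, so $v:K_0(D(X,\alpha))\to N$ is surjective. Hence $N$ is the quotient of $K_0$ by the radical of the Euler form, equipped with the form $-\chi$. It remains to recover whether $R$ is empty. If $R\neq\emptyset$, then $M\not\subset C$, so $\Sigma$ contains an element of $R$, and there is a brick without self-extensions of degree one. If $R=\emptyset$, there is no such brick by Lemma \ref{lem:rigid}.
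\end{proof}

\subsection{K3 surfaces and tori}\label{sec:K3torus}

\begin{theorem}\label{thm:K3torus}
Let $T$ be a two-dimensional torus of algebraic dimension zero, and let $\beta\in\Br(T)$.
\begin{enumerate}
\item There is a twisted K3 surface $(S,\alpha)$ with $\NS(S)\cong\NS(T)$ and $N(S,\alpha)\cong N(T,\beta)$. If $\beta$ is trivial, we can take $\alpha$ trivial.
\item For every such $(S,\alpha)$ there is a fully faithful exact functor $D(T,\beta)\to D(S,\alpha)$.
\item If $N(T,\beta)$ has no vector of square $-2$, then $D(T,\beta)\simeq D(S,\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The lattice $H^2(T,\ZZ)$ is a sum of three hyperbolic planes, so it is a direct summand of the K3 lattice. Thus $\NS(T)$ is a primitive negative definite sublattice of the K3 lattice. By the surjectivity of the period map, there is a marked K3 surface $S$ with $\NS(S)=\NS(T)$. Let $\alpha$ be defined by the same rational class $b$ as $\beta$. Then the two Mukai lattices coincide.

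2. Identify both lattices with $N$, so that the two cones $C$ agree. We use $M$, $\Sigma$, $\cA$ and the word nef for $(S,\alpha)$. Write $\Gamma(N,\emptyset)=(v_i)_{i\in I}$ for the graph of $(T,\beta)$. Each $v_i$ lies in $C$ and is not special, by Lemma \ref{lem:lattice}.4 applied to $T$.

If a vector of $C\cap N$ is not nef, it has negative product with some $\delta\in\Sigma\cap R$. The reflection in $\delta$ keeps it in $C$ and lowers $\ell$. So finitely many such reflections take $v_i$ to a nef vector $\bar v_i$. This vector is not special, hence $\bar v_i\in\Sigma$ by Lemma \ref{lem:lattice}.3. The set $I$ has the cardinality of the continuum. So by Proposition \ref{prop:exist} we can choose pairwise non-isomorphic simple objects $A_i\in\cA$ of class $\bar v_i$.

We now undo the reflections one at a time, starting from $E=A_i$. At each step we have an object $E\in\cA$ and some $\delta\in\Sigma\cap R$ with $k=\pair{v(E)}\delta>0$. Let $A_\delta$ be the simple object of class $\delta$. By Riemann--Roch there are $k$ linearly independent classes in $\Ext^1(E,A_\delta)$. They define an extension
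$$
0\to A_\delta^{\oplus k}\to E'\to E\to0 .
$$
The class $v(E')=v(E)+k\delta$ is the reflection of $v(E)$. Linear independence gives $\Hom(E',A)=\Hom(E,A)$ for every simple $A$.

At the end we have objects $E_i\in\cA$ of class $v_i$. The only simple quotient of $E_i$ is $A_i$. It occurs once as a Jordan--H\"older factor, and all other factors have their classes in $R$. The image of a non-zero map $E_i\to E_j$ has $A_i$ as a quotient, so $i=j$. The cokernel of this map then has no simple quotient, so the map is invertible. Hence $(E_i)$ satisfies the hypothesis of Proposition \ref{prop:formal}. The subcategory it generates is $\Ho\Tw\cZ(\Gamma(N,\emptyset))\simeq D(T,\beta)$.

3. This is Theorem \ref{thm:class}.2.
\end{proof}

For trivial Brauer classes, $N$ is the sum of $\NS$ and a hyperbolic plane. So Theorem \ref{thm:K3torus} contains Theorem \ref{thm:C}.2.

\begin{example}\label{ex:Um}
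Let $X$ be any K3 surface or two-dimensional torus with $\NS(X)=0$. Choose a primitive isotropic class $f\in H^2(X,\ZZ)$ and an integer $m\geq2$. The class $b=f/m$ defines a Brauer class $\alpha$ of order $m$. We have $e^b(r,0,s)=(r,rf/m,s)$, so $N$ has the basis $q=(-m,0,0)$ and $p$, with
$$
q^2=p^2=0,\qquad \pair qp=m.
$$
All squares in $N$ are divisible by $2m$, so $R=\emptyset$ for both kinds of surface. One finds
$$
\Sigma=\{q,p\}\cup\{aq+a'p:\ a,a'\geq1\}.
$$
Therefore $D(X,\alpha)$ depends only on $m$. It is the same category for K3 surfaces and for tori.
\end{example}

\begin{corollary}[Hodge numbers]\label{cor:hodge}
For each $n\geq0$ there are derived equivalent twisted compact K\"ahler manifolds of dimension $n+2$, one with $h^{0,1}=0$ and Euler number $24(n+1)$, the other with $h^{0,1}=2$ and Euler number $0$.
\end{corollary}
\begin{proof}
Take $(X,\alpha)$ as in Example \ref{ex:Um} and pull $\alpha$ back to $X\times\PP^n$. By Beilinson's resolution of the diagonal, the objects $A\boxtimes\cO(j)$, with $A$ simple and $0\leq j\leq n$, generate $D(X\times\PP^n,\alpha)$. Let $\mathcal B$ be the linear category of these line bundles $\cO(j)$. By the K\"unneth formula and Proposition \ref{prop:formal}, the Dolbeault dg-category of the generators is $A_\infty$-quasi-isomorphic to $\cZ(\Gamma(N,\emptyset))\otimes\mathcal B$. So $D(X\times\PP^n,\alpha)$ depends only on $m$ and $n$. Now let $X$ be a K3 surface and a torus in turn.
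\end{proof}

Example \ref{ex:Um} and Corollary \ref{cor:hodge} prove Theorem \ref{thm:C}.1.

\section{FURTHER TOPICS}\label{sec:further}

The Brauer classes in Theorem \ref{thm:C}.1 cannot be removed. An untwisted Mukai lattice contains the vector $(1,0,1)$ of square $-2$, and so Theorem \ref{thm:class} separates K3 surfaces from tori. We do not know whether two untwisted compact K\"ahler manifolds with equivalent derived categories can have different Hodge numbers. Our results also say nothing about the corresponding conjecture for projective manifolds.

We have not treated surfaces of algebraic dimension one. On them $\NS(X)$ is degenerate, and our construction of a heart of finite length does not apply.

\appendix
\section{SOME LEMMAS ON HOLOMORPHIC FAMILIES}\label{app}

Here we work either with $\alpha$-sheaves on $X$, or with ordinary sheaves on the surface $X'$ of Proposition \ref{prop:twistor}. A \emph{family} over a connected complex manifold $U$ is a perfect complex $\cQ$ on the product of $U$ with the surface. Its \emph{members} $\cQ_t$ are its derived restrictions to the fibres. To \emph{shrink} $U$ is to replace it by a non-empty connected open subset. ``Almost all'' and ``null'' refer to Lebesgue measure.

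\begin{lemma}[Kuranishi families]\label{lem:kur}
Let $E$ be an $\alpha$-bundle which is a brick. There is a family $\cE$ of $\alpha$-bundles over a ball $U$ of dimension $e=v(E)^2+2$, with $\cE_0=E$, which has the following properties.
\begin{enumerate}
\item Its members are bricks and its Kodaira--Spencer maps are bijective. Every holomorphic structure close to that of $E$ is isomorphic to some $\cE_t$, where $t$ depends continuously on the structure.
\item $\Hom(\cE_t,\cE_{t'})=0$ for $t\neq t'$.
\item If $e=2$, the direct image $K$ of $\cE^\vee\boxtimes_X\cE$ on $U\times U$ is $\cO_\Delta[-2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Kuranishi's construction uses only the dg Lie algebra $A^{0,\bullet}(X,E^\vee\otimes E)$, so it applies to $\alpha$-bundles. The obstructions have trace zero, and the trace is injective on $\Ext^2(E,E)$. So the base is smooth, as in \cite{Mu2}. This gives part 1 for a small ball.

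Near $(0,0)$ the perfect complex $K$ has a minimal model $\cO\to\cO^e\to\cO$ in degrees $0,1,2$. The linear part of the first map is the difference of the two Kodaira--Spencer maps. So its components $f_1,\dots,f_e$ cut out a submanifold of dimension $e$. This submanifold contains the diagonal, hence equals it for a smaller ball. This gives part 2.

If $e=2$, the second map is $g\cdot(-f_2,f_1)$ for some function $g$. By part 2 and Serre duality, $g$ has no zeros off the diagonal, which has codimension two. So $g$ is a unit and $K$ is the Koszul complex of the diagonal.
\end{proof}

Let $\cP$ be the class of non-zero torsion-free $\alpha$-sheaves on $X$, or the class $\cP'$ on $X'$. Call a sheaf in $\cP$ \emph{minimal} if it has no quotient in $\cP$ of smaller rank. On $X'$ this means $\mu$-stable. In both cases minimal sheaves are bricks.

\begin{lemma}[Generic constructions]\label{lem:generic}
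\begin{enumerate}
\item Let a flat family of sheaves in $\cP$ over $U$ be given. After shrinking $U$, it has a filtration whose factors are flat families of sheaves in $\cP$, with almost all members minimal.
\item Let $\cQ$ and $\cS$ be families over $U$ and $V$. Suppose that the set of $t\in U$ with $\Hom(\cS_y,\cQ_t)\neq0$ for some $y\in V$ is not null. After shrinking $U$, there are a holomorphic map $g:U\to V$ and a morphism $g^*\cS\to\cQ$ which is non-zero on every fibre. The same holds for morphisms in the opposite direction.
\end{enumerate}
\end{lemma}
\begin{proof}
A holomorphic map from a second countable complex space to $U$ either has null image, or has a holomorphic section over some non-empty open set. To see this, stratify the source by countably many manifolds and apply Sard's theorem.

For part 1, consider the relative Douady space of quotients \cite{Po}, which is second countable by \cite{Fu}. Here we regard $\alpha$-sheaves as modules over an Azumaya algebra, so that their quotients form a closed subspace of an ordinary Douady space. The quotients which lie in $\cP$ and have smaller rank form an open subspace. If its image in $U$ is null, we are done. Otherwise a local section presents the family as an extension of two flat families in $\cP$, and we conclude by induction on the rank.

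For part 2, the groups $\Hom(\cS_y,\cQ_t)$ are the degree zero cohomology groups of the fibres of a perfect complex on $U\times V$, by Grauert's theorem. So the locus where they are non-zero is analytic. It has a local section $g$ over $U$. Shrink $U$ to a ball on which the pull-back of that perfect complex has free cohomology sheaves. A nowhere vanishing section of its zeroth cohomology sheaf is the required morphism.
\end{proof}

\begin{lemma}[Dimension estimate]\label{lem:dim}
Let the family $\cQ$ be an iterated extension of families $\cQ^1,\dots,\cQ^k$. If the Kodaira--Spencer map of $\cQ$ at $t$ is bijective, then
$$
\dim\Ext^1(\cQ_t,\cQ_t)\leq\sum_i\dim\Ext^1(\cQ^i_t,\cQ^i_t).
$$
\end{lemma}
\begin{proof}
For a family $\cQ$ with Kodaira--Spencer map $\kappa$, consider Mukai's form
$$
\tau_\cQ(\xi,\eta)=\tr(\kappa(\xi)\kappa(\eta))\in H^2(\cO)\cong\CC,\qquad \xi,\eta\in T_tU .
$$
The map $\kappa$ is a component of the Atiyah class of $\cQ$, which is defined for $\alpha$-sheaves because the cocycle is constant. So, up to a universal constant, $\tau_\cQ$ is the component in $\Lambda^2T_t^*U\otimes H^2(\cO)$ of the class ${\rm ch}_2(\cQ)\in H^2(\Omega^2)$ of \cite{OTT}. The Chern character is additive in triangles, so $\tau_\cQ=\sum\tau_{\cQ^i}$.

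By Serre duality $\tau_\cQ$ is non-degenerate. The rank of $\tau_{\cQ^i}$ is at most $\dim\Ext^1(\cQ_t^i,\cQ_t^i)$. Comparing ranks gives the inequality.
\end{proof}

\end{document}
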